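\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\title{An Obstruction to Quantum Sheaf Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rational threefold is constructed, together with a deformation of its
tangent bundle to which the quantum product has no continuous extension.
Thus the existence conjectures for quantum sheaf cohomology fail, and they
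do so in every dimension at least three.
\end{abstract}

\subsection{Introduction}

A vector bundle $\EE$ on a smooth complex projective variety $X$ is called
\emph{omalous} if $\det\EE^\vee\cong\omega_X$ and $c_2(\EE)=c_2(T_X)$. Its
\emph{polymology} is the algebra
\[A(\EE)=\bigoplus_{i,j}H^j(X,\Lambda^i\EE^\vee).\]
For $\EE=T_X$ this is the cohomology ring of $X$. The half-twisted $(0,2)$
sigma model is expected to deform $A(\EE)$ to an associative algebra over
the Novikov ring, the \emph{quantum sheaf cohomology} of $\EE$, which
specializes to the quantum cohomology of $X$ when $\EE$ specializes to
$T_X$ (see \cite{ABS}, \cite{KS}, \cite{ADE}).

Following physical arguments of Adams, Distler and Ernebjerg \cite{ADE},
Guffin states this expectation as two conjectures (\cite{Gu},
Conjectures~4 and~5). By the first, the existence of quantum sheaf
cohomology is preserved along paths of omalous bundles, so that it holds for
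all omalous deformations of $T_X$. By the second, it holds for all omalous
bundles of rank less than eight. Donagi, Guffin, Katz and Sharpe \cite{DGKS}
constructed the linear sigma model version of the theory, for $X$ toric and
$\EE$ given by a deformed Euler sequence. Physical computations are available
for Grassmannians and flag manifolds \cite{GLS}, \cite{Guo}. The general case
is left open in \cite{DGKS}, where it is suggested that it should be treated
by means of stable maps.

We prove that there is no such general theory. The conjectures refer to
correlation functions which have no mathematical definition, so let us say
what we assume about them. We use only that the product is associative, that
its classical term is the cup product, and that its coefficients tend to the
Gromov-Witten invariants of $X$ as $\EE$ tends to $T_X$. (Without a condition
of the last kind, the undeformed cup product would do.)

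The variety $X$ is obtained from $\pp^3$ by blowing up four skew lines, and
then a conic meeting each of them. Let $E_1,\ldots,E_4$ and $F$ be the
exceptional divisors, and put $a=E_1-E_2$ and $b=E_3-E_4$. Then $ab=0$. For a
deformation $\EE_t$ of $T_X$ the algebras $A(\EE_t)$ form a flat family, and
if we extend $a$ and $b$ to this family we get
\[a(t)\,b(t)=t\gamma+O(t^2),\qquad \gamma\in H^4(X).\]
The obstruction is the number $\int_XF\gamma$. The Gromov-Witten invariants
of the fibers of $F$ force it to vanish if the quantum product extends to
$A(\EE_t)$ (Proposition~\ref{quantum}). On the other hand, the deformation
$\EE_t$ determines a vector field along the conic, and $\int_XF\gamma$ measures
how this vector field changes the cross-ratio of the four points in which the
conic meets the $E_i$. We can arrange that it is not zero
(Proposition~\ref{classical}).

The threefold $X$ is not Fano. In the last section we find a related
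obstruction on a Fano threefold of Picard number two. We prove nothing about
Calabi-Yau manifolds, which are the case for which \cite{ADE} derives the
bound on the rank. That instantons can obstruct $(0,2)$ models is an old idea
in physics \cite{DSWW}.

\smallskip

The behavior of $H^1(\End T_X)$ under blowing up has been studied by Peternell
\cite{P}. The idea that blow-ups of $\pp^3$ along incident centers carry
secondary invariants, attached to vanishing cup products, goes back to Carlson,
Clemens and Morgan \cite{CCM}. Our algebras $A(\EE_t)$ are Gorenstein with
Hilbert function $(1,6,6,1)$, and the general such algebra is known not to be
smoothable \cite{I}. This is a reason to expect obstructions, but the proofs
below do not depend on these three papers.

\subsection{Preliminaries on Blow-ups}

We work over $\cc$, and cohomology has complex coefficients. Let $Y$ be a
smooth projective threefold and $C\subset Y$ a smooth curve, for the moment
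not necessarily connected, with normal bundle $N$. Let $\pi:X\to Y$ be the
blow-up of $C$, let $i:F\to X$ be the exceptional divisor and $p:F\to C$ its
ruling. Write $\omega=\Omega_{F/C}$ and
\[\QQ=p^*N/\OO_F(F)=\omega^{-1}\otimes\OO_F(F).\]
We have the standard exact sequences
\begin{gather}
0\longrightarrow\pi^*\Omega_Y\longrightarrow\Omega_X\longrightarrow
i_*\omega\longrightarrow0,\label{cot}\\
0\longrightarrow T_X\longrightarrow\pi^*T_Y\longrightarrow
i_*\QQ\longrightarrow0.\label{tan}
\end{gather}

Composing an endomorphism of $\Omega_X$ with the two maps in (\ref{cot}), and
using $R^1p_*\omega=\OO_C$, we get a homomorphism
\[v:H^1(X,\End\Omega_X)\longrightarrow H^1(F,p^*(T_Y|_C)\otimes\omega)
\longrightarrow H^0(C,T_Y|_C).\]
In terms of Dolbeault representatives it is given by
\[\langle\eta,v(\eps)\rangle(z)=\int_{p^{-1}(z)}\eps(\pi^*\eta),\]
for a local holomorphic $1$-form $\eta$ on $Y$.

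Let $\alpha$ be a smooth $(1,1)$-form on $Y$, and write it locally as
$\sum_k\bar\eta_k\wedge dy_k$, with holomorphic coordinates $y_k$ and
$(0,1)$-forms $\bar\eta_k$. On $F$ the forms $\pi^*\bar\eta_k$ are pulled back
from $C$. Hence integration over the fibers of $p$ gives
\begin{equation}\label{contract}
p_*i^*\bigl(\eps(\pi^*\alpha)\bigr)=
\pm\sum_k\langle dy_k,v(\eps)\rangle\,\bar\eta_k|_C,
\end{equation}
where the sign depends only on conventions.

\begin{lem}\label{defo}
Assume that
\[H^2(Y,\End\Omega_Y)=H^1(C,T_Y|_C)=H^1(C,N\otimes\Omega_Y|_C)=0.\]
Then $H^2(X,\End\Omega_X)=0$ and $v$ is surjective.
\end{lem}
\begin{proof}
Since $Rp_*\QQ=N$, the sequence (\ref{tan}) shows that $R\pi_*T_X$ is the
kernel of the surjection $T_Y\to N$. So the first and third assumptions imply
that $H^2(X,T_X\otimes\pi^*\Omega_Y)=0$. Tensoring (\ref{cot}) with $T_X$, we
see that
\[H^j(X,\End\Omega_X)\longrightarrow H^j(F,T_X|_F\otimes\omega)\]
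is surjective for $j=1$ and injective for $j=2$.

On $F$ there is an exact sequence
\[0\longrightarrow\omega^{-1}\longrightarrow T_X|_F\longrightarrow
p^*(T_Y|_C)\longrightarrow\QQ\longrightarrow0.\]
After tensoring with $\omega$ its outer terms are $\OO_F$, which has no
$R^1p_*$, and $\OO_F(F)$, which has no direct images at all. Thus
$R^1p_*(T_X|_F\otimes\omega)=T_Y|_C$. By the Leray spectral sequence,
$H^1(F,T_X|_F\otimes\omega)$ maps onto $H^0(C,T_Y|_C)$, and
$H^2(F,T_X|_F\otimes\omega)=H^1(C,T_Y|_C)=0$.
\end{proof}

From now on let $C$ be connected, and let $f$ be the class of a fiber of $p$.
The effective classes killed by $\pi_*$ are the non-negative multiples of $f$.
In particular, $f$ is not a sum of two non-zero effective classes. For
$x\in H^*(X)$ put
\[x^\flat=p_*i^*x\in H^{*-2}(C).\]
We denote by $\langle x,y,z\rangle_\beta$ the genus zero Gromov-Witten
invariants of $X$. They are defined by the virtual fundamental class of
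$\overline M_{0,3}(X,\beta)$, which is constructed in \cite{B} from an
obstruction theory relative to the smooth stack of prestable curves. The
obstruction space at a stable map $u$ is $H^1(u^*T_X)$. Where it vanishes,
the moduli stack is smooth and the virtual class is the fundamental class
\cite{BF}.

\begin{lem}\label{gw}
We have $\langle x,y,z\rangle_f=\int_Cx^\flat y^\flat z^\flat$, and
$\langle x,y,z\rangle_{kf}=0$ for $k\geq2$.
\end{lem}
\begin{proof}
The stack $\overline M_{0,3}(X,kf)$ has virtual dimension $k+3$, and its
evaluation map factors through the fourfold $F\times_CF\times_CF$. This gives
the second claim. A stable map of class $f$ sends one component
isomorphically onto a fiber and contracts the others. On a fiber $T_X$ splits
as $\OO(2)\oplus\OO\oplus\OO(-1)$, so there are no obstructions. As the
evaluation map is birational onto $F\times_CF\times_CF$ for $k=1$, the first
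claim follows.
\end{proof}

So the contribution of the class $f$ to the quantum product is
\begin{equation}\label{phi}
\phi_0(x,y)=i_*p^*(x^\flat y^\flat).
\end{equation}
It vanishes if $x$ or $y$ is a divisor class pulled back from $Y$. The
operator $\phi_0(F,\,\cdot\,)$ preserves degrees, and since $F^\flat=-1$ we have
\begin{equation}\label{phiF}
\phi_0(F,\gamma)=-\Bigl(\int_XF\gamma\Bigr)f\qquad
\text{for all }\gamma\in H^4(X).
\end{equation}

\subsection{The Counterexample}

Let $\Lambda$ be the Novikov ring of $X$, consisting of the formal series in
symbols $q^\beta$, where $\beta$ runs over the effective curve classes. By a
\emph{quantum product} on $A(\EE)$ we mean any associative $\Lambda$-bilinear
product on $A(\EE)\otimes\Lambda$ of the form
\[x*y=xy+\sum_{\beta\neq0}\phi_\beta(x,y)\,q^\beta,\qquad x,y\in A(\EE).\]
Since $f$ is indecomposable, associativity implies that $\phi=\phi_f$ is a
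Hochschild \emph{cocycle}:
\begin{equation}\label{cocycle}
x\,\phi(y,z)-\phi(xy,z)+\phi(x,yz)-\phi(x,y)\,z=0.
\end{equation}

Now let $C_0$ be a smooth conic in a plane $\Pi\subset\pp^3$, and let
$z_1,\ldots,z_4$ be distinct points of $C_0$. For each $j$ choose a general
line $L_j\subset\pp^3$ through $z_j$. These lines are disjoint and
transversal to $\Pi$. Let $Y$ be the blow-up of $\pp^3$ along their union,
with exceptional divisors $E_1,\ldots,E_4$, and let $C\subset Y$ be the strict
transform of $C_0$. It meets $E_j$ transversally in one point, which we still
call $z_j$. Finally, let $X$ be the blow-up of $Y$ along $C$. On
$C\cong\pp^1$ we write $\OO(k)$ for the line bundle of degree $k$.

\begin{lem}\label{normal}
We have $N\cong\OO(1)^2$. Moreover, $T_Y|_C$ has a section which is
transversal to $E_1$ at $z_1$ and tangent to $E_j$ at $z_j$, for $j=2,3,4$.
\end{lem}
\begin{proof}
The normal bundle of $C_0$ in $\pp^3$ is $N_0=\OO(4)\oplus\OO(2)$, the first
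summand being the normal bundle in $\Pi$. The bundle $N$ is the subsheaf of
$N_0$ of sections whose value at $z_j$ points along $L_j$, for every $j$. So
$\deg N=2$. A section of $N_0(-2)$ is a pair
$(w,\lambda)\in H^0(\OO(2))\oplus\cc$. It lies in $N(-2)$ if and only if
$w(z_j)=\lambda w_j$ for all $j$, where $w_j\in\OO(2)|_{z_j}$ is the slope of
$L_j$. Four general slopes are not the values of a section of $\OO(2)$, so
these equations imply $\lambda=0$ and then $w=0$. Thus $H^0(N(-2))=0$, which
proves the first claim.

Let $S\subset Y$ be the strict transform of $\Pi$. It is the blow-up of $\Pi$
in the $z_j$, it is transversal to the $E_j$, and $C$ has self-intersection
zero on $S$. So $h^0(T_S|_C)=4$. Consider the evaluation map
\[H^0(T_S|_C)\longrightarrow\bigoplus_{j=1}^4N_{E_j/Y}|_{z_j}.\]
An element of its kernel gives a section of $T_\Pi|_{C_0}\cong\OO(3)^2$
vanishing at four points, and is therefore zero. Hence the map is bijective,
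and the second claim follows.
\end{proof}

We use the same symbol for a cohomology class and for its pullback to a
blow-up. Let $h$ be the hyperplane class and put
\[a=E_1-E_2,\qquad b=E_3-E_4,\qquad c=2h-E_1-E_2-E_3-E_4.\]

\begin{lem}\label{ring}
In $H^*(X)$ the following hold.
\begin{enumerate}
\item The product of any two distinct classes among $a,b,c,F$ is zero.
\item $aH^2(X)\cap bH^2(X)=0$.
\item $F^2=h(F-c)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f_j$ be the class of a fiber of $E_j\to L_j$. Then
$h^2,f_1,\ldots,f_4$ is a basis of $H^4(Y)$, and
\[hE_j=f_j,\qquad E_j^2=2f_j-h^2,\qquad E_jE_k=0\quad(j\neq k).\]
Thus $cE_j=h^2$ for all $j$, and so $ab=ac=bc=0$. For $D\in H^2(Y)$ we have
$DF=(D\cdot C)f$, and $a$, $b$, $c$ have degree zero on $C$. This proves (1).

The space $aH^2(X)$ is spanned by $E_1^2$ and $E_2^2$, because
$2ah=E_1^2-E_2^2$. Similarly, $bH^2(X)$ is spanned by $E_3^2$ and $E_4^2$.
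These four classes are independent, whence (2).

The class $ch$ has degree $2$ against $h$ and degree $1$ against each $E_j$,
so it is the class of $C$ in $Y$. Therefore $F^2=-ch+(\deg N)f=-ch+2f$. Since
$hF=2f$, we get (3).
\end{proof}

\begin{prop}\label{family}
There is a family $(\EE_t)_{t\in B}$ of vector bundles on $X$ over a smooth
connected pointed curve $(B,0)$, with $\EE_0=T_X$, having the following
property. If $\eps\in H^1(X,\End\Omega_X)$ is the Kodaira-Spencer class of the
dual family, then $v(\eps)$ is transversal to $E_1$ at $z_1$ and tangent to
$E_j$ at $z_j$, for $j=2,3,4$.
\end{prop}
\begin{proof}
By the Euler sequence, $H^2(\pp^3,\End\Omega_{\pp^3})=0$. A smooth rational
curve with normal bundle $\OO(1)^2$ satisfies the two conditions on the center
in Lemma~\ref{defo}, because the tangent bundle of the threefold restricts to
$\OO(2)\oplus\OO(1)^2$ on it. So we may apply Lemma~\ref{defo} first to the
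four lines and then, by Lemma~\ref{normal}, to $C$. We conclude that $v$ is
surjective, so that a class $\eps$ as required exists by Lemma~\ref{normal}.
We also get $H^2(X,\End\Omega_X)=0$. Hence the algebraic stack of vector
bundles on $X$ is smooth at $\Omega_X$, and $\eps$ is tangent to a family over
a smooth curve.
\end{proof}

Fix such a family. The Chow ring of $X$ injects into its cohomology, so all
Chern classes of $\EE_t$ agree with those of $T_X$ even in the Chow ring. In
particular, the $\EE_t$ are omalous. Since $H^j(X,\Omega_X^k)=0$ for
$j\neq k$, semicontinuity and base change show that, after shrinking $B$, the
polymologies $A(\EE_t)$ are the fibers of a vector bundle of graded
commutative algebras on $B$. So it makes sense to speak of limits of bilinear
maps on these spaces.

\begin{them}\label{main}
Let $t_1,t_2,\ldots$ be a sequence in $B-\{0\}$ converging to $0$, and let
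$\phi_k$ be a cocycle on $A(\EE_{t_k})$, for $k\geq1$. Then the $\phi_k$ do
not converge to $\phi_0$. In particular, there are no quantum products on the
$A(\EE_t)$ whose coefficients tend to those of the quantum cohomology of $X$
as $t\to0$.

The same holds for the omalous bundles $\EE_t\boxplus T_Z$ on $X\times Z$, for
every smooth projective variety $Z$.
\end{them}
\begin{proof}
Let $t$ be a local coordinate at $0$. Trivialize the graded vector bundle of
polymologies holomorphically, so that its product becomes a family
$m_t=m_0+tm_1+\cdots$ of products on $H^*(X)$. Write (\ref{cocycle}) for $m_t$
as $\delta_t\phi=0$, where $\delta_t=\delta_0+t\delta_1+\cdots$ is a
holomorphic family of linear maps between finite dimensional spaces.

Suppose that $\phi_k\to\phi_0$. Dividing $\delta_{t_k}\phi_k=0$ by $t_k$ gives
\[\delta_1\phi_k+O(t_k)=-\delta_0(\phi_k/t_k).\]
The image of $\delta_0$ is closed, so $\delta_1\phi_0=-\delta_0\psi$ for some
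$\psi$. This says that
\begin{equation}\label{two}
m_0+tm_1+q(\phi_0+t\psi)
\end{equation}
is an associative product on $H^*(X)\otimes\cc[t,q]/(t^2,q^2)$. Put
\[\gamma=m_1(a,b)\in H^4(X).\]
In the next section we show that $\int_XF\gamma\neq0$
(Proposition~\ref{classical}), and that the associativity of (\ref{two})
implies $\int_XF\gamma=0$ (Proposition~\ref{quantum}). This contradiction
proves the claims about $X$.

The polymology of $\EE_t\boxplus T_Z$ is $A(\EE_t)\otimes H^*(Z)$, and the
algebra $A(\EE_t)$ is a retract of it. So a cocycle on the former induces one
on the latter, by restriction and projection. The class $(f,0)$ is
indecomposable, and its stable maps are unobstructed and parametrized by
$\overline M_{0,3}(X,f)\times Z$. Hence its Gromov-Witten cocycle induces
$\phi_0$, and we are reduced to the case of $X$.
\end{proof}

\begin{rmk}
No grading, unit, commutativity or Frobenius pairing was required of the
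quantum product. The theorem also remains true if $\phi_0$ is multiplied by a
non-zero scalar or changed by a coboundary, since coboundaries extend to all
$t$. So rescaling the Novikov variables does not remove the obstruction, and
neither does changing the identification of the underlying module with
$A(\EE_t)\otimes\Lambda$ by terms of positive order in $q$.
\end{rmk}

\subsection{Computing the Obstruction}

\subsubsection{The Classical Product}

\begin{prop}\label{classical}
We have $\int_XF\gamma\neq0$.
\end{prop}
\begin{proof}
Modulo $t^2$, the bundle $\EE_t^\vee$ is the smooth bundle underlying
$\Omega_X$ with the operator $\dbar+t\eps$. The class $t\gamma$ is the product
of certain lifts of $a$ and $b$ to the first cohomology group of this
operator. Other lifts change $\gamma$ by an element of $aH^2(X)+bH^2(X)$.
Since $aF=bF=0$, we may use any lifts to compute $\int_XF\gamma$.

Choose disjoint open neighborhoods $U_j$ of the $E_j$ in $Y$. Choose a
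hermitian metric on $\OO_Y(E_j)$ for which the canonical section $s_j$ has
norm one outside a compact subset of $U_j$. Let $\theta_j$ be the constant
multiple of $\partial\log\|s_j\|^2$ for which
\[\alpha_j=\dbar\theta_j,\]
defined on $Y-E_j$, extends to a smooth form on $Y$ representing $E_j$. Both
$\theta_j$ and $\alpha_j$ are supported in $U_j$. As $H^2(X,\Omega_X)=0$, there
are smooth $(1,1)$-forms $\rho_j$ on $X$ such that
\[\dbar\rho_j=-\eps(\pi^*\alpha_j).\]
Then $\pi^*\alpha_j+t\rho_j$ represents a lift of $E_j$. For $j\neq k$ the
forms $\alpha_j$ and $\alpha_k$ have disjoint supports, so the product of the
lifts of $E_j$ and $E_k$ is $t\gamma_{jk}$, where
\[\gamma_{jk}=\rho_j\wedge\pi^*\alpha_k+\pi^*\alpha_j\wedge\rho_k.\]
Let $g_j=p_*i^*\rho_j$, which is a smooth function on $C$. We have
\begin{equation}\label{gammajk}
\int_F\gamma_{jk}=\int_Cg_j\alpha_k+\int_Cg_k\alpha_j.
\end{equation}

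Integration over the fibers commutes with $\dbar$, and $v(\eps)$ is
holomorphic. So (\ref{contract}) gives
$\dbar g_j=\sigma\,\dbar\langle\theta_j,v(\eps)\rangle$ on $C-\{z_j\}$, for a
sign $\sigma$. In other words,
\[G_j=g_j-\sigma\langle\theta_j,v(\eps)\rangle\]
is holomorphic on $C-\{z_j\}$. It agrees with $g_j$ outside $U_j$. If $y$ is
a local equation of $E_j$ near $z_j$, then $\theta_j$ is the sum of a non-zero
multiple of $dy/y$ and a smooth form. Moreover, $y$ restricts to a coordinate
on $C$. Hence $G_j$ has at most a simple pole at $z_j$, and the pole is
present if and only if $v(\eps)$ is transversal to $E_j$ at $z_j$. By the
choice of $\eps$, the function $G_1$ is an isomorphism $C\to\pp^1$, whereas
$G_2$, $G_3$ and $G_4$ are constant.

For $k\neq j$, the function $g_j=G_j$ is holomorphic on $C\cap U_k$. The form
$\theta_k|_C$ vanishes outside a compact subset of $C\cap U_k$, and its only
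singularity is a simple pole at $z_k$. So Stokes' theorem and
$\int_C\alpha_k=1$ give $\int_Cg_j\alpha_k=G_j(z_k)$. Thus (\ref{gammajk})
becomes
\[\int_F\gamma_{jk}=G_j(z_k)+G_k(z_j).\]
Now take the alternating sum. The constants cancel, and we are left with
\[\int_XF\gamma=\int_F(\gamma_{13}-\gamma_{14}-\gamma_{23}+\gamma_{24})
=G_1(z_3)-G_1(z_4).\]
This is not zero, because $G_1$ is injective.
\end{proof}

\begin{rmk}
For arbitrary $\eps$, choose a coordinate on $C$ which is finite at the four
points, and let $r_j$ be the residue of $G_j$. The same calculation gives
\[\int_XF\gamma=-\sum_{j=1,2}\ \sum_{k=3,4}(-1)^{j+k}\,
\frac{r_j-r_k}{z_j-z_k}.\]
Up to sign, this is the logarithmic derivative of a cross-ratio of
$z_1,\ldots,z_4$ in the direction $(r_1,\ldots,r_4)$.
\end{rmk}

\subsubsection{The Quantum Product}

\begin{prop}\label{quantum}
If the product {\rm(\ref{two})} is associative for some $\psi$, then
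$\int_XF\gamma=0$.
\end{prop}
\begin{proof}
Denote this product by $*$, and its reduction modulo $t$ by
$*_0=m_0+q\phi_0$. The product $*_0$ is commutative, and by (\ref{phi}) the
classes $a$, $b$ and $c$ act in it by cup product. So by
Lemma~\ref{ring}(1), the $*$-product of any two distinct classes among
$a,b,c,F$ is divisible by $t$. In particular,
\[a*b=tn,\qquad n=\gamma+qn_1,\]
for some $n_1\in H^*(X)$. Let $u$ be the component of $n_1$ in $H^2(X)$.

Let $x$ be $c$ or $F$, and write $x*a=tn'$ and $b*x=tn''$. Associativity for
the triples $(x,a,b)$ and $(a,b,x)$ gives
\[x*_0n=n'b\qquad\text{and}\qquad n*_0x=an''.\]
The left hand sides are equal. By Lemma~\ref{ring}(2), it follows that the
coefficient of $q$ in $x*_0n$ has no component in $H^4(X)$. For $x=c$ and
$x=F$, respectively, using (\ref{phiF}), this means that
\[cu=0\qquad\text{and}\qquad Fu=\Bigl(\int_XF\gamma\Bigr)f.\]
We have $F\cdot f=-1$ and $h\cdot f=0$. So Lemma~\ref{ring}(3) gives
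\[-\int_XF\gamma=\int_XF^2u=\int_XhFu-\int_Xhcu=0.\qedhere\]
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\subsection{A Fano Threefold}

We change notation. Let $Y=\pp^3$, and let $C$ be a smooth curve of type
$(2,3)$ on a smooth quadric surface. It has degree five and genus two. The
blow-up $X$ of $C$ is a Fano threefold (no.~19 among those of Picard number
two in \cite{MM}). Its odd cohomology is $H^3(X)=i_*p^*H^1(C)$, of dimension
four. As before, $h$ is the hyperplane class.

\subsubsection{Jumping Polymology}

Let $\EE_t$ be a deformation of $T_X$, and let $\eps$ be the Kodaira-Spencer
class of the dual family. Letting $\eps$ act on the exterior algebra of
$\Omega_X$, we get an odd derivation $d$ of $H^*(X)$, with components
\[d:H^j(X,\Omega_X^k)\longrightarrow H^{j+1}(X,\Omega_X^k).\]
The polymology of the family over $\cc[t]/(t^2)$ is the cohomology of
$H^*(X)\otimes\cc[t]/(t^2)$ with respect to the differential $td$. In
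particular, its image in $H^*(X)$ is $\ker d$.

\begin{prop}\label{jump}
There is a deformation $\EE_t$ of $T_X$ over a smooth pointed curve, whose
class in $K_0(X)$ is constant, and for which $dh\neq0$.
\end{prop}
\begin{proof}
We first check the assumptions of Lemma~\ref{defo}. Since $H^1(\OO_C(h))=0$,
the Euler sequence gives $H^1(T_Y|_C)=0$. The bundle $N$ is an extension of
two line bundles, of degrees $10$ and $12$. If $M$ is either of them, we have
an exact sequence
\[0\longrightarrow\Omega_Y|_C\otimes M\longrightarrow
H^0(\OO_C(h))\otimes M(-h)\longrightarrow M\longrightarrow0,\]
with $H^1(M(-h))=0$. On a curve of genus $g$, multiplication of sections of
two line bundles of degrees at least $2g+1$ and $2g$ is surjective \cite{Mu}.
So $H^1(\Omega_Y|_C\otimes M)=0$, and hence $H^1(N\otimes\Omega_Y|_C)=0$. Thus
$v$ is surjective and $\Omega_X$ has a versal deformation
$(\GG_s)_{s\in D}$ with smooth connected base.

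Consider the morphism
\[\lambda:D\longrightarrow\Pic(C),\qquad
s\longmapsto\det Rp_*\bigl(\GG_s|_F\otimes\OO_F(F)\bigr).\]
We have
$K_0(X)=\pi^*K_0(\pp^3)\oplus i_*\bigl(p^*K_0(C)\otimes\OO_F(F)\bigr)$. The map
$\GG\mapsto Rp_*(Li^*\GG\otimes\OO_F(F))$ kills the first summand and sends the
second isomorphically onto $K_0(C)=\mathbb Z\oplus\Pic(C)$. Therefore the
class of $\GG_s$ in $K_0(X)$ is constant on the fibers of $\lambda$.

For $L\in\Pic^0(C)$ we have
\[\Ext^1_X\bigl(i_*(\omega\otimes p^*L),\pi^*\Omega_Y\bigr)=
H^0(C,N\otimes\Omega_Y|_C\otimes L^{-1}).\]
By the vanishing just proved, these spaces form a vector bundle near
$L=\OO_C$. So (\ref{cot}) deforms to a family of extensions
\[0\longrightarrow\pi^*\Omega_Y\longrightarrow\GG_L\longrightarrow
i_*(\omega\otimes p^*L)\longrightarrow0,\]
with $\GG_L$ locally free for $L$ near $\OO_C$. In this family the map from
$\pi^*\Omega_Y$ deforms along with the bundle, so its Kodaira-Spencer classes
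lie in $\ker v$. The image of $\GG_L$ in $K_0(C)$ is the product of $L$ with
the class $Rp_*(\omega\otimes\OO_F(F))-Rp_*\omega$, which has rank $-1$. So
along this family $\lambda$ is a translate of $L\mapsto L^{-1}$.

It follows that the differential of $\lambda$ is surjective already on
$\ker v$. Hence the fiber of $\lambda$ through $\Omega_X$ is smooth at this
point, and $v$ is still surjective on its tangent space. We may thus find a
deformation over a smooth curve, with constant class in $K_0(X)$, for which
$v(\eps)$ is any given section of $T_Y|_C$.

By (\ref{contract}), the class $(dh)^\flat\in H^1(\OO_C)$ is, up to sign, the
contraction of $v(\eps)$ with the image of $h$ in $H^1(\Omega_Y|_C)$. Up to a
non-zero factor, this contraction is the connecting homomorphism
$H^0(T_Y|_C)\to H^1(\OO_C)$ of the Euler sequence. It is surjective because
$H^1(\OO_C(h))=0$. So we can achieve $dh\neq0$.
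\end{proof}

\subsubsection{Derivations of Quantum Cohomology}

Since $d\neq0$, the polymologies of this family do not form a vector bundle.
There are two natural ways to ask that quantum sheaf cohomology exist for the
family over $\cc[t]/(t^2)$.

One may ask for a quantum product on the polymology of the family, such that
restriction to $t=0$ is a homomorphism to quantum cohomology. Then
$(\ker d)\otimes\Lambda$ has to be a subalgebra of quantum cohomology.

Or one may allow quantum corrections to the differential as well. This means
asking for a $\mathbb Z/2$-graded differential algebra structure on
$H^*(X)\otimes\Lambda[t]/(t^2)$, which at $t=0$ is quantum cohomology with the
zero differential, and whose differential has classical term $td$. The
differential is then $t\Delta$, for an odd $\Lambda$-linear derivation $\Delta$
of quantum cohomology with classical term $d$.

\begin{them}
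For the family of omalous bundles of Proposition~\ref{jump}, the submodule
$(\ker d)\otimes\Lambda$ is not closed under the quantum product, and $d$ is
not the classical term of an odd $\Lambda$-linear derivation of the quantum
product.
\end{them}
\begin{proof}
Since $H^5(X)=0$, the classes $h^2$ and $\pt$ lie in $\ker d$. Let $\ell$ be
the class of a general line. The image in $\pp^3$ of a stable map of class
$\ell$ is a line. Exactly one line passes through a general point and meets
two general lines, and it misses $C$. So $\langle\pt,h^2,h^2\rangle_\ell=1$.
The line joining a general point to a given point of $C$ misses a general
line, so $\langle\pt,h^2,f\rangle_\ell=0$. Hence the coefficient of $q^\ell$ in
$\pt*h^2$ is $h$, which is not in $\ker d$. This proves the first claim.

Now let $\Delta$ be an odd derivation. Specialize $\Lambda$ to $\cc[[q]]$, by
sending $q^{kf}$ to $q^k$ and all other $q^\beta$ to zero. It suffices to show
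that $\Delta h=0$ after this specialization. By Lemma~\ref{gw} the product is
now $x*y=xy+q\phi_0(x,y)$. Let $(\,\cdot\,,\cdot\,)$ be the intersection form on
$H^3(X)$. For $\alpha,\alpha'\in H^3(X)$ and an even class
$x=x_0+x_1+x_2+x_3$, with $x_j\in H^{2j}(X)[[q]]$, formula (\ref{phi}) gives
\[\alpha*\alpha'=(\alpha,\alpha')(\pt-qf),\qquad
x*\alpha=\mu(x)\,\alpha,\qquad\mu(x)=x_0-q\,(x_1\cdot f).\]

Fix $\alpha\neq0$. Since $\dim H^3(X)=4$, there is an $\alpha'$, independent
of $\alpha$, with $(\alpha,\alpha')=0$. Applying $\Delta$ to
$\alpha*\alpha'=0$ gives
$\mu(\Delta\alpha)\,\alpha'=\mu(\Delta\alpha')\,\alpha$. So $x=\Delta\alpha$
satisfies $\mu(x)=0$. Applying $\Delta$ to $h*\alpha=0$ gives
\[(\Delta h,\alpha)(\pt-qf)+hx=0.\]
In degree two this says that $x_0=0$. Then $\mu(x)=0$ implies $x_1\cdot f=0$,
so $x_1$ is a multiple of $h$. In degree four we get
$q\,(\Delta h,\alpha)f=hx_1$. The classes $f$ and $h^2$ are independent, so
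$(\Delta h,\alpha)=0$. As $\alpha$ was arbitrary, $\Delta h=0$.
\end{proof}

\end{document}
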